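\documentclass[a4paper,10pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Nrd}{Nrd}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}
\title{Abstract isomorphisms of anisotropic exceptional groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be an absolutely simple adjoint group of exceptional type over an infinite field $k$ of characteristic not $2$ (nor $3$ in type $G_2$). If $G$ contains a split torus of dimension one, a theorem of Borel and Tits says that every automorphism of the abstract group $G(k)$ is semilinear. We prove that this remains true if $G$ contains \emph{any} torus of dimension one, that is, if $G$ becomes isotropic over a quadratic extension $l$ of $k$. Moreover, among exceptional groups, $G(k)$ determines both $k$ and $G$. The proof extends an abstract isomorphism from $G(k)$ to a large subgroup of $G(l)$, by evaluating rational loops at a point which is not defined over $k$.
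\end{abstract}

\tableofcontents

\section{Introduction}
How much of a simple algebraic group is remembered by its group of rational points? For classical groups this question occupies a large part of Dieudonn\'e's book \cite{Di71}, and for isotropic groups it was answered by A.\ Borel and J.\ Tits. We recall their result in the form in which we use it. We write ${}^{\varphi}G$ and ${}^{\varphi}g$ for base change along a field embedding $\varphi$, and $G(l)^+$ for the group generated by the $l$-points of the unipotent radicals of the parabolic $l$-subgroups of $G$.

\begin{theorem*}[{\cite[Th\'eor\`eme (A)]{BT73}}]
Let $G$ be an isotropic, absolutely simple, adjoint group over an infinite field $l$, and let $G(l)^+\le \Delta\le G(l)$. Let $G'$ be a simple adjoint group over an algebraically closed field $\Omega$, and let $\rho\colon\Delta\to G'(\Omega)$ be a homomorphism such that $\rho(G(l)^+)$ is Zariski dense. Then there are an embedding $\varphi\colon l\to\Omega$ and a special isogeny $\beta\colon{}^{\varphi}G\to G'$ such that $\rho(g)=\beta({}^{\varphi}g)$ for all $g\in\Delta$.
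\end{theorem*}

Here $\beta$ is an isomorphism, except possibly in characteristic $2$, or in characteristic $3$ for type $G_2$. Outside these cases, the automorphism group of $G(k)$ for $G$ isotropic is therefore the group $\Aut(G\to\Spec k)$ of semilinear automorphisms, whose structure is studied by T.\ Stulemeijer in \cite{St19}.

Isotropy is essential to the method of \cite{BT73}, which reads the field from the action of a split torus on a root group. For anisotropic groups, results are available over special fields, such as local fields \cite{Pi98} and global fields \cite{Ma91}. Over an arbitrary field, the closest result that we know of is due to B.\ Weisfeiler \cite{We79,We81}, who treated the groups that are \emph{split} by a quadratic extension. We show that for exceptional groups, it is enough that the quadratic extension makes the group \emph{isotropic}. By an \textbf{exceptional group} we mean an absolutely simple adjoint group of type $G_2$, $F_4$, $E_6$, $E_7$, $E_8$, ${}^3D_4$ or ${}^6D_4$.

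\begin{theorem}\label{main}
Let $k$ be an infinite field of characteristic not $2$, and let $G$ be an exceptional $k$-group containing a $k$-torus of dimension one. If $G$ is of type $G_2$, assume that the characteristic is not $3$. Let $G'$ be any exceptional group over any field $k'$, and let $\rho\colon G(k)\to G'(k')$ be an isomorphism of abstract groups. Then there are a unique field isomorphism $\varphi\colon k\to k'$ and a unique $k'$-isomorphism $\beta\colon{}^{\varphi}G\to G'$ such that $\rho(g)=\beta({}^{\varphi}g)$ for all $g\in G(k)$.
\end{theorem}

Taking $G'=G$, we find that the exact sequences of \cite{St19} describe all abstract automorphisms of these groups. As in that paper, $\Aut_G(k)$ denotes the group of those $\varphi\in\Aut(k)$ for which ${}^{\varphi}G\cong G$.

\begin{corollary}
For $G$ as in Theorem~\ref{main}, the map $\Aut(G\to\Spec k)\to\Aut_{\mathrm{abstract}}(G(k))$ is an isomorphism. In types $G_2$, $F_4$, $E_7$ and $E_8$, we thus have $\Out(G(k))\cong\Aut_G(k)$.
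\end{corollary}

The hypothesis holds whenever $G$ has a $k$-subgroup of type $A_1$. It holds in particular for all groups of type $E_8$ obtained by Tits' construction from an octonion algebra and an Albert algebra. When the Albert algebra is a division algebra, no quadratic extension splits such a group. The theorem also covers the anisotropic groups that acquire only rank one over the quadratic extension, such as those that acquire the Tits index $E_{8,1}^{133}$, $E_{8,1}^{91}$, $E_{7,1}^{78}$, $E_{7,1}^{66}$ or ${}^2E_{6,1}^{35}$.

We do not settle the anisotropic problem in full. The target $G'$ is assumed to be exceptional, and we say nothing about groups without a one-dimensional torus, for instance those whose only non-trivial proper connected subgroups are maximal tori \cite{GG09}.

Let us outline the proof. Let $l/k$ be a quadratic extension such that $G_l$ is isotropic. A loop $g\in G(k(t))$ gives a function $t\mapsto\rho(g(t))$ on $k$. We make sense of the value of this function at a point $\theta_0\in l\setminus k$, and we show that this value depends only on $g(\theta_0)\in G(l)$. This extends $\rho$ to a group containing $G(l)^+$, to which the Borel--Tits theorem applies (Theorem~\ref{extension}). This step is valid for all types and for arbitrary homomorphisms with dense image, provided that $\rho$ is controlled along certain elementary loops. In exceptional groups, that control comes from subgroups of type $A_1$ (Sections~\ref{SecA1} and~\ref{SecEnd}).

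Two ingredients have earlier sources. The refactorisation of loops in Section~\ref{SecLoops} is an algebraic form of the dressing and permutability relations for rational loops in compact Lie groups \cite{Uh89,TU00}. Proposition~\ref{A1} is essentially a case of Weisfeiler's theorem \cite{We79}. We include a proof of the version that we need, based on the classical refactorisation of quadratic quaternion polynomials (see for example \cite{HSS13}).

\section{Circles in anisotropic groups}
Throughout the paper, $k$ is an infinite field of characteristic not $2$, and $l/k$ is a quadratic extension with conjugation $x\mapsto\bar x$. We let $S$ be the torus of norm one elements of $l$, and we identify $S_l$ with $\mathbf{G}_m$. Centralisers are taken with their reduced structure. We often use that the rational points of a connected reductive group over an infinite field are Zariski dense.

For a cocharacter $\nu$, we denote by $\g_j$ the weight spaces of $\nu$ in the Lie algebra, by $P_\nu$ the parabolic subgroup with Lie algebra $\bigoplus_{j\ge0}\g_j$, and by $U_\nu$ its unipotent radical. The opposite subgroups are $P^-_\nu$ and $U^-_\nu$.

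\begin{definition}
A \textbf{circle} in a $k$-group $J$ is a $k$-homomorphism $\lambda\colon S\to J$. Equivalently, it is a cocharacter of $J_l$ such that $\bar\lambda=\lambda^{-1}$.
\end{definition}

\begin{lemma}\label{circle}
Let $J$ be a connected reductive $k$-group containing no non-trivial split torus, and let $\nu$ be a cocharacter of $J_l$. Then exactly one $U_\nu(l)$-conjugate of $\nu$ is a circle.
\end{lemma}
\begin{proof}
Put $P=P_\nu$. The smooth group $P\cap\bar P$ is defined over $k$ and has maximal rank, so it contains a maximal $k$-torus $T$ of $J$. The Levi subgroups of $P$ are conjugate under $U_\nu(l)$, so some $U_\nu(l)$-conjugate $\lambda$ of $\nu$ takes values in $T$. The cocharacter $\lambda\bar\lambda$ is defined over $k$, hence trivial. Conversely, if such a conjugate $\lambda$ is a circle, then $\bar P=P^-_\lambda$. Thus the centraliser of $\lambda$ is $P\cap\bar P$, and this determines $\lambda$.
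\end{proof}

\begin{definition}
Let $G$ be an absolutely simple adjoint $k$-group. A circle $\lambda$ in $G$ is \textbf{short} if $\g_1\ne0$ and $\g_j=0$ for $j>2$. We then put $\iota_\lambda=\lambda(-1)$ and $N_\lambda=C_G(\iota_\lambda)^0$. We denote by $U^{(\pm2)}_\lambda$ the vector groups with Lie algebras $\g_{\pm2}$. They are the unipotent radicals of the two opposite parabolic subgroups of $N_\lambda$ defined by $\lambda$.
\end{definition}

We need the list of connected centralisers of involutions in exceptional groups (see \cite{Sp87}):
\begin{equation}\label{list}
\begin{array}{c|cccccc}
\text{type}&G_2&D_4&F_4&E_6&E_7&E_8\\\hline
&A_1A_1&A_1^4&A_1C_3&A_1A_5&A_1D_6&A_1E_7\\
&&&B_4&D_5T_1&E_6T_1,\ A_7&D_8
\end{array}
\end{equation}
In type $D_4$ there are also three classes with centraliser $A_3T_1$. In a trialitarian group the Galois group permutes them transitively, so they have no rational points.

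\begin{proposition}\label{cases}
Let $G$ be an anisotropic exceptional $k$-group containing a torus of dimension one. For a suitable quadratic extension $l/k$, the group $G$ has a short circle of one of the following kinds.
\begin{enumerate}
\item[(I)] The cocharacter $\lambda$ is the coroot of a long root.
\item[(II)] $G$ is of type $E_6$ or $E_7$, and $\lambda$ is minuscule.
\item[(III)] $G$ is of type $E_8$, and $\lambda$ is conjugate to the fundamental coweight $\omega_1$.
\end{enumerate}
\end{proposition}
\begin{proof}
The given torus is split by a quadratic extension $l$, so that $G_l$ is isotropic. By Lemma~\ref{circle}, every cocharacter of $G_l$ is conjugate to a circle. If the vertex adjacent to the lowest root is distinguished in the Tits index of $G_l$, we are in case (I). By the tables of \cite{Ti66}, the other indices are
\[
{}^1E_{6,2}^{28},\quad E_{7,1}^{78},\quad E_{8,1}^{91},\quad {}^2E_{6,1}^{29},\quad E_{7,1}^{48},\quad F_{4,1}^{21}.
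\]
The first two give (II), and the third gives (III).

For ${}^2E_{6,1}^{29}$, take a circle $\lambda$ conjugate to $\omega_1+\omega_6$. Then $N_\lambda$ has type $D_5T_1$, and its central torus gives (II), after changing $l$ if necessary. For $E_{7,1}^{48}$, take $\lambda$ conjugate to $\omega_6$. Then $N_\lambda$ has type $A_1D_6$, and a maximal torus of the factor $A_1$ gives (I).

In type $F_4$, the Albert algebra of $G$ becomes reduced over $l$. A cubic form with a zero over $l$ has a zero over $k$, so this algebra is already reduced. A quadratic extension splitting its coordinate octonion algebra then splits $G$, and we are in case (I).
\end{proof}

\section{Rational loops}\label{SecLoops}
In this section and the next, $G$ is an anisotropic, absolutely simple, adjoint $k$-group of any type. We fix a short circle in $G$, and we let $X$ be the set of all circles that are $G(l)$-conjugate to it.

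Let $\lambda\in X$, and let $\lambda'\in X$ be conjugate to $\lambda$ under $N_\lambda(l)$. Since $\lambda'(-1)=\iota_\lambda$ is central in $N_\lambda$, the map $v\mapsto\lambda(v)\lambda'(v)$ is invariant under $v\mapsto-v$. Hence there is a unique $k$-morphism of varieties
\[
h_{\lambda,\lambda'}\colon S\to N_\lambda\quad\text{such that}\quad h_{\lambda,\lambda'}(v^2)=\lambda(v)\lambda'(v).
\]
Note that $h_{\lambda,\lambda}=\lambda$, and that $\lambda'=\lambda$ is the only possibility when $\g_2=0$.

For $\theta\in l\setminus k$, the function $u_\theta(t)=(t-\theta)/(t-\bar\theta)$ is a $k$-isomorphism $\PP^1\setminus\{\theta,\bar\theta\}\to S$ sending $\infty$ to $1$. It is also a local parameter $z$ at $\theta$. Put $\OO=l[[z]]$ and $\mathcal D_\theta=G(\OO)\lambda(z)G(\OO)$. This double coset does not depend on $\lambda\in X$.

\begin{definition}
A \textbf{loop} is an element of $G(k(t))$. It is \textbf{elementary at} $\theta$ if it is regular outside $\{\theta,\bar\theta\}$, takes the value $1$ at $\infty$, and has its expansion at $\theta$ in $\mathcal D_\theta$.
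\end{definition}

A loop that is regular at $\theta$ is regular at $\bar\theta$, and a loop that is regular everywhere is constant. Since $\bar\lambda=\lambda^{-1}$, the inverse of a loop elementary at $\theta$ is elementary at $\bar\theta$. The $G(k)$-conjugates of an elementary loop are elementary.

\begin{lemma}\label{elem}
Every coset in $\mathcal D_\theta/G(\OO)$ contains exactly one loop elementary at $\theta$, and this loop has the form $h_{\lambda,\lambda'}\circ u_\theta$. The elements of $G(\OO)$ congruent to $1$ modulo $z^2$ act trivially on $\mathcal D_\theta/G(\OO)$.
\end{lemma}
\begin{proof}
The quotient of two elementary loops in the same coset is regular everywhere, so they are equal.

For $\lambda\in X$, conjugation by $\lambda(z)^{-1}$ multiplies coordinates of weight $j$ by $z^{-j}$. In particular it maps $P^-_\lambda(\OO)$ into itself. An element congruent to $1$ modulo $z$ is a product of elements of $U_\lambda(\OO)$ and $P^-_\lambda(\OO)$ satisfying the same congruences as itself. Since all weights are at most $2$, an element congruent to $1$ modulo $z^2$ fixes $\lambda(z)G(\OO)$. Such elements form a normal subgroup of $G(\OO)$, whence the last assertion.

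Now write a given coset as $g_1g_0\lambda_0(z)G(\OO)$, with $\lambda_0\in X$, $g_0\in G(l)$ and $g_1\equiv1$ modulo $z$. Lemma~\ref{circle}, applied to the inverse of $g_0\lambda_0g_0^{-1}$, gives $\lambda\in X$ such that $g_0\lambda_0(z)G(\OO)=\lambda(z)G(\OO)$. Decompose $g_1$ with respect to $\lambda$ as above. All of its components fix $\lambda(z)G(\OO)$, except for the coefficient of $z$ in weight $2$. Hence our coset equals
\[
(z\cdot n)\,\lambda(z)G(\OO)\quad\text{for some } n\in U^{(2)}_\lambda(l),
\]
where the dot denotes scalar multiplication in a vector group.

By Lemma~\ref{circle} applied in $N_\lambda$, there is $p\in U^{(-2)}_\lambda(l)$ such that $\lambda'=np\lambda p^{-1}n^{-1}$ is a circle. With $y^2=z$, we compute
\[
h_{\lambda,\lambda'}(z)=\lambda(y)\,np\,\lambda(y)\,p^{-1}n^{-1}=(z\cdot n)\,\lambda(z)\,(z\cdot p)\,p^{-1}n^{-1}.
\]
Thus $h_{\lambda,\lambda'}\circ u_\theta$ is an elementary loop in the given coset.
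\end{proof}

Fix $\theta_0\in l\setminus k$. Let $\LL$ be the group generated by $G(k)$ and by the loops elementary at the points $\theta\notin\{\theta_0,\bar\theta_0\}$. Let $\LL_1$ be the kernel of the evaluation $\LL\to G(l)$ at $\theta_0$, and let $\Delta$ be its image. Let $\LL_2\le\LL_1$ consist of the loops congruent to $1$ modulo $(t-\theta_0)^2$. Then $\LL_2$ is normal in $\LL$, and $\LL_1/\LL_2$ is abelian.

\begin{lemma}\label{exchange}
If $f_0$ is elementary at $\theta_0$, then $f_0^{-1}\LL_2f_0\subset\LL$.
\end{lemma}
\begin{proof}
Let $f$ be elementary at $\theta\notin\{\theta_0,\bar\theta_0\}$. By Lemma~\ref{elem}, there is $f_0'$ elementary at $\theta_0$ such that $f'=f_0'^{-1}ff_0$ is regular at $\theta_0$. Then $f'$ is elementary at $\theta$, and $ff_0=f_0'f'$.

By induction on word length, for each $g\in\LL$ we can write $gf_0=f_0'g'$ with $f_0'$ elementary at $\theta_0$ and $g'\in\LL$. If $g\in\LL_2$, then $f_0$ and $f_0'$ define the same coset at $\theta_0$, so that $f_0'=f_0$ by Lemma~\ref{elem}.
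\end{proof}

\begin{lemma}\label{big}
The group $\Delta$ contains $G(l)^+$.
\end{lemma}
\begin{proof}
We first check that $\lambda(c)\in\Delta$ for all $\lambda\in X$ and $c\in l^\times$. If $c\bar c=1$, then $\lambda(c)\in G(k)$. Otherwise, the $k$-linear equation $\theta-c\bar\theta=(1-c)\theta_0$ has a solution $\theta\in l$. It lies neither in $k$ nor in $\{\theta_0,\bar\theta_0\}$, and it satisfies $u_\theta(\theta_0)=c$.

It follows that $\Delta$ is Zariski dense in $R_{l/k}G$. Indeed, its closure in $G\times G$ contains the diagonal strictly.

Fix $\lambda\in X$, and write $U=U_\lambda$ and $P^-=P^-_\lambda$. For $\delta\in\Delta$, let $\lambda_1\in X$ be the circle attached to $\delta^{-1}\lambda\delta$ by Lemma~\ref{circle}. Then $\delta\lambda_1\delta^{-1}=n_\delta\lambda n_\delta^{-1}$ for some $n_\delta\in U(l)$. Since $P^-_{\lambda_1}$ is the Galois conjugate of $P_{\lambda_1}=\delta^{-1}P_\lambda\delta$, we have
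\[
n_\delta P^-=\delta\bar\delta^{-1}P^-\quad\text{in } G/P^-.
\]
Hence the elements $n_\delta$ are Zariski dense in $U$.

The group $\Upsilon=\Delta\cap U(l)$ contains all the commutators $n_\delta\lambda(c)n_\delta^{-1}\lambda(c)^{-1}$. For $c^2\ne1$, the map $n\mapsto n\lambda(c)n^{-1}\lambda(c)^{-1}$ is dominant on $U$. So $\Upsilon$ is Zariski dense in $U$, and it is normalised by $\lambda(l^\times)$. Its image in $U/U^{(2)}_\lambda\cong\g_1$ is a dense $l$-subspace, hence is everything.

The morphism $n\mapsto n\,\iota_\lambda n\iota_\lambda^{-1}$ maps $U$ onto $U^{(2)}_\lambda$ and preserves $\Upsilon$. Thus $\Upsilon\cap U^{(2)}_\lambda(l)$ is a dense additive subgroup of $\g_2$. It is stable under multiplication by squares, hence by $l$, so it is all of $\g_2$. We conclude that $\Upsilon=U(l)$.

By Lemma~\ref{circle}, the groups $U_\lambda(l)$ for $\lambda\in X$ form a full conjugacy class in $G(l)$. They generate $G(l)^+$ by Tits' simplicity theorem \cite{Ti64}.
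\end{proof}

\section{Extending homomorphisms to the quadratic extension}
Let $\Omega$ be an algebraically closed field. Let $\mathcal A$ be the $\Omega$-algebra of functions $S(k)\to\Omega$ generated by the maps $u\mapsto\varphi(u)$, where $\varphi$ runs through the field embeddings $l\to\Omega$. It contains the inverses of these maps, since $u^{-1}=\bar u$.

\begin{theorem}\label{extension}
Let $G$ and $X$ be as in Section~\ref{SecLoops}. Let $G'$ be a simple adjoint group over $\Omega$, and let $\rho\colon G(k)\to G'(\Omega)$ be a homomorphism with Zariski dense image. Assume the following.
\begin{enumerate}
\item[(a)] For each $h=h_{\lambda,\lambda'}$, the matrix coefficients of $\Ad\circ\rho\circ h$ are integral over $\mathcal A$.
\item[(b)] For some $\lambda\in X$, the representation $\Ad\circ\rho\circ\lambda$ of $S(k)$ is diagonalisable, and one of its weights is $u\mapsto\varphi_1(u)^n$, for an embedding $\varphi_1\colon l\to\Omega$ and an integer $n\ne0$.
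\end{enumerate}
Then there are an algebraically closed extension $\Omega_1$ of $\Omega$, an embedding $\varphi\colon l\to\Omega_1$ and a special isogeny $\beta\colon{}^{\varphi}G\to G'_{\Omega_1}$ such that $\rho(g)=\beta({}^{\varphi}g)$ for all $g\in G(k)$.
\end{theorem}
\begin{proof}
\emph{Step 1: a valuation.} Let $\mathcal F$ be the algebra of all functions $k\to\Omega$. Let $\mathcal R$ be the subalgebra generated by the functions $\varphi\circ u_\theta$, for all embeddings $\varphi$ and all $\theta\in l\setminus k$. Let $\mathcal R_0$ be generated by those with $\theta\notin\{\theta_0,\bar\theta_0\}$.

Choose representatives $t_i\in\mathcal F$ for the restrictions $\varphi|_k$, up to integral powers of the Frobenius map in positive characteristic, with $t_1=\varphi_1|_k$. The $t_i$ are algebraically independent over $\Omega$. Indeed, by Artin's theorem \cite[VI, \S12]{La02}, a relation between them would give an additive polynomial relation, contradicting the linear independence of distinct embeddings. Thus $\mathcal R$ embeds in the perfect closure of the field of rational functions in the $t_i$. The order of vanishing along $t_1=\varphi_1(\theta_0)$ is a valuation $w$ such that
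\[
w\ge0\text{ on }\mathcal R_0,\qquad w(\varphi_1\circ u_{\theta_0})>0.
\]
Choose a prime ideal $\mathfrak p$ of $\mathcal F$ with $\mathfrak p\cap\mathcal R=0$, and extend $w$ to the fraction field $\Lambda$ of $\mathcal F/\mathfrak p$. Let $\Lambda^\circ$ be the valuation ring. Its residue field contains $\Omega$, and we let $\Omega_1$ be an algebraic closure of it.

A loop $g$ that is regular at every point of $k$ defines an element $t\mapsto\rho(g(t))$ of $G'(\mathcal F)$. We denote its image in $G'(\Lambda)$ by $\tilde\rho(g)$. By Lemma~\ref{elem} and (a), we have $\tilde\rho(\LL)\subset G'(\Lambda^\circ)$. Reduction gives a homomorphism $r\colon\LL\to G'(\Omega_1)$ which agrees with $\rho$ on $G(k)$. In particular $r(\LL)$ is Zariski dense.

\emph{Step 2: $r$ is trivial on $\LL_1$.} Take $\lambda$ as in (b), and put $s=\tilde\rho(\lambda\circ u_{\theta_0})$. In a suitable $\Omega$-basis $(e_i)$ of the Lie algebra of $G'$, the element $s$ is diagonal with entries $s_i$. We have $\prod s_i=1$, and the $w(s_i)$ are not all zero. Let $W$ be spanned by the $e_i$ for which $w(s_i)$ is minimal. The determinant of $s$ on $W$ has negative valuation, so $W$ is not stable under $G'$.

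Let $g\in\LL_2$, and let $g_{ij}$ be the entries of $\tilde\rho(g)$. By Lemma~\ref{exchange}, the entries $s_i^{-1}g_{ij}s_j$ of $s^{-1}\tilde\rho(g)s$ lie in $\Lambda^\circ$. So $w(g_{ij})>0$ whenever $w(s_i)>w(s_j)$, and $r(g)$ stabilises $W$.

Hence $r(\LL_2)$ is not dense in $G'$. Being normal in a dense subgroup of a simple adjoint group, it is trivial. Now $r(\LL_1)$ is an abelian normal subgroup of $r(\LL)$, so it is trivial as well.

\emph{Step 3: conclusion.} By Step 2, $r$ induces a homomorphism $\rho_l\colon\Delta\to G'(\Omega_1)$ extending $\rho$, and $\Delta$ contains $G(l)^+$ by Lemma~\ref{big}. The image of $\lambda$ lies in a split semisimple $l$-subgroup of $G$ by \cite[7.2]{BT65}. Hence there is $m\ge1$ such that $\lambda(u)^m\in G(l)^+$ for all $u\in S(k)$. By (b), $\rho_l(G(l)^+)$ is therefore non-trivial. It is normalised by $\rho(G(k))$, so it is dense. We conclude by applying the Borel--Tits theorem to $\rho_l$.
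\end{proof}

\section{The $\SL_1(Q)$ case}\label{SecA1}
In this section, $E$ is an infinite field of characteristic not $2$, $Q$ is a quaternion division algebra over $E$, and $\Gamma$ is its group of elements of reduced norm $1$. A bar now denotes the canonical involution of $Q$. We call a homomorphism $\pi\colon\Gamma\to\PGL_2(\Omega)$ \textbf{admissible} if its kernel is central and its image consists of semisimple elements. We assume that $\Omega$ is not of characteristic $2$.

\begin{proposition}[cf.\ \cite{We79}]\label{A1}
If $\pi$ is admissible, there are an embedding $\varphi\colon E\to\Omega$ and a central isogeny $\beta\colon{}^{\varphi}\SL_1(Q)\to\PGL_2$ such that $\pi(g)=\beta({}^{\varphi}g)$ for all $g\in\Gamma$.
\end{proposition}

For a quadratic subfield $F\subset Q$, put $\Gamma_F=\Gamma\cap F$. The closure of $\pi(\Gamma_F)$ is a maximal torus $T_F$. If $F\ne F'$, then $\Gamma_F$ and $\Gamma_{F'}$ generate a dense subgroup of $\SL_1(Q)$, which is not solvable. Hence $T_F$ and $T_{F'}$ have no common fixed point in $\PP^1(\Omega)$. In particular $\pi$ has dense image.

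\begin{lemma}\label{unique}
Two admissible homomorphisms $\pi,\pi'$ which agree on $\Gamma_F\cup\Gamma_{F'}$, for some $F\ne F'$, are equal.
\end{lemma}
\begin{proof}
\emph{A refactorisation.} Fix $a\in F\setminus E$, and let $b\in F'\setminus E$. Put $q=b-\bar a$, $a'=qaq^{-1}$ and $b'=a+b-a'$. A direct computation gives
\begin{equation}\label{refac}
(t-b)(t-a)=(t-a')(t-b').
\end{equation}
Thus $a,a'$ have the same minimal polynomial $f_1(t)=\Nrd(t-a)$, and $b,b'$ have the same minimal polynomial $f_2(t)=\Nrd(t-b)$. Assume that $f_1\ne f_2$. We note two consequences of \eqref{refac}.

First, $a'$ and $b'$ do not commute. Otherwise $a+b$ and $ba$ would lie in a common subfield, which would contain $a$ because $(\bar a-b)a=a\bar a-ba$, and then also $b$. Second, $b'\notin F$. Otherwise \eqref{refac} would give $b(a-b')=(a-b')b'$ with $a\ne b'$, and so $b\in F$.

Conversely, let $a'=gag^{-1}$ be given, with $g\in\SL_1(Q)$ generic. The linear map $x\mapsto a'x-xa$ has kernel $gF$, which meets $F'$ trivially. So there is a unique $b\in F'$ with $a'(b-\bar a)=(b-\bar a)a$, and it depends rationally on $a'$. Since $b$ determines $a'$, the rational map $g\mapsto b$ to the affine plane $F'$ is dominant.

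\emph{Rational points on a curve of genus one.} We claim that for $b$ in a dense open subset of $F'$, there are nine values $t\in E$ at which both $f_1(t)$ and $f_2(t)$ are squares. The curve $y_1^2=f_1(t)$, $y_2^2=f_2(t)$ has genus one, and it has four rational points above $t=\infty$. Let $O$ be one of them, and let $\epsilon$ be the involution $y_1\mapsto-y_1$. It suffices that the divisor class $\epsilon(O)-O$ have order greater than $40$, which is an open condition on $b$.

To see that this condition is not empty, work over an algebraic closure of $E$. The involution $\epsilon$ has fixed points, so it is of the form $R\mapsto R_0-R$. On a fixed curve, $\epsilon(R)-R$ thus has order greater than $40$ for all but finitely many points $R$. Choose such an $R$ that is not a ramification point of $t$. A projective change of the variable $t$ moves $t(R)$ to $\infty$ and the first pair of branch points to the roots of $f_1$. This gives a member of our family with the required property, and proves the claim.

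\emph{Three quadrics.} Let $T_1,T_2$ be maximal tori of $\PGL_2$ without a common fixed point. Their closures $\overline T_i$ in $\PP(M_2(\Omega))=\PP^3$ are lines, and multiplication identifies $\overline T_1\times\overline T_2$ with a quadric. For a singular matrix on this quadric, either the image is a fixed point of $T_1$ or the kernel is a fixed point of $T_2$.

Take $g\in\Gamma$ generic, and $b$ as above. Dividing \eqref{refac} by $y_1y_2$ at our nine values of $t$, we obtain nine elements of $\Gamma_{F'}\Gamma_F\cap\Gamma_{E(a')}\Gamma_{E(b')}$. Their images under $\pi$ and $\pi'$ are the same, and lie on the three quadrics
\[
\overline T_{F'}\overline T_F,\qquad \overline T_{E(a')}\overline T_{E(b')},\qquad \overline{T'}_{E(a')}\overline{T'}_{E(b')},
\]
where the primed tori are those attached to $\pi'$. By B\'ezout's theorem, the intersection of these quadrics has at most eight irreducible components, so one component $Z$ contains two of the nine points. These two points have different coordinates in $\overline T_F$, so $Z$ projects onto $\overline T_F$.

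Therefore $Z$ contains a singular matrix whose kernel is a fixed point of $T_F=T'_F$. As $E(b')\ne F$, this kernel is fixed neither by $T_{E(b')}$ nor by $T'_{E(b')}$. Hence the image of the matrix is a common fixed point of
\[
T_{E(a')}=\pi(g)T_F\pi(g)^{-1}\quad\text{and}\quad T'_{E(a')}=\pi'(g)T_F\pi'(g)^{-1}.
\]
This is a proper closed condition on $(\pi(g),\pi'(g))$, and it holds for all $g$ in a dense open subset of $\Gamma$. Finitely many translates of that subset cover $\Gamma$. So the closure of $(\pi,\pi')(\Gamma)$ is a proper subgroup of $\PGL_2\times\PGL_2$. It contains the diagonal, which is generated by the diagonal copies of $T_F$ and $T_{F'}$, so it equals the diagonal.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{A1}]
Let $j\in Q^\times$ be a pure quaternion. Conjugation by $j$ inverts $\Gamma_F$ and $\Gamma_{F'}$ for some $F\ne F'$. There is $j'\in\PGL_2(\Omega)$ exchanging the two fixed points of $T_F$ and also those of $T_{F'}$, so that $j'$ inverts both tori. By Lemma~\ref{unique}, $\pi(jgj^{-1})=j'\pi(g)j'^{-1}$ for all $g\in\Gamma$. Pure quaternions generate $Q^\times$, and $\pi(\Gamma)$ has trivial centraliser. So $\pi$ extends to an injective homomorphism $Q^\times/E^\times\to\PGL_2(\Omega)$.

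The involutions of $Q^\times/E^\times$ are the points of the projective plane $\PP(Q_0)$ of pure quaternions. Those of $\PGL_2(\Omega)$ are the non-isotropic points of $\PP(\mathfrak{sl}_2(\Omega))$. In both groups, two distinct involutions commute if and only if they are orthogonal. We thus get an injective map $\PP(Q_0)\to\PP(\mathfrak{sl}_2(\Omega))$ preserving collinearity and non-collinearity. By the fundamental theorem of projective geometry, it is induced by an embedding $\varphi\colon E\to\Omega$ and a linear isomorphism $Q_0\otimes_\varphi\Omega\to\mathfrak{sl}_2(\Omega)$. Conjugation by this isomorphism carries the projective action of ${}^{\varphi}g$ to that of $\pi(g)$, for all $g\in\Gamma$. By density, it defines the required isogeny.
\end{proof}

\section{Isomorphisms of exceptional groups}\label{SecEnd}
We now take $G$, $G'$ and $\rho$ as in Theorem~\ref{main}. If $G$ or $G'$ is isotropic, the theorem follows from \cite[8.11]{BT73}, applied to $\rho$ or to $\rho^{-1}$. So we assume that both groups are anisotropic. We let $\Omega$ be an algebraic closure of $k'$.

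\subsection{Centralisers}
We use two elementary facts. The centraliser in $G(k)$ of a subgroup depends only on the Zariski closure of that subgroup, and likewise in $G'(k')$. Also, $\rho$ maps any dense open subset of $G(k)$ to a dense subset of $G'$, because finitely many translates of it cover $G(k)$.

\begin{lemma}\label{levi}
Let $T$ be a $k$-torus of $G$, and let $M=C_G(T)$.
\begin{enumerate}
\item There is a $k'$-torus $T'$ of $G'$ such that $M'=C_{G'}(T')$ has centre $T'$, and
\[
\rho(M(k))=M'(k'),\qquad\rho(T(k))\subset T'(k').
\]
\item If $T$ centralises $\Sigma\subset G(k)$, then $\rho(T(k))\subset C_{G'}(\rho(\Sigma))^0$.
\end{enumerate}
\end{lemma}
\begin{proof}
There is $q\ge1$ such that the $q$-th power of every element of $G'(k')$ is semisimple. In characteristic $0$ we take $q=1$ by anisotropy, and in characteristic $p$ a large power of $p$. Choose $\gamma\in T(k)$ such that $C_G(\gamma^q)=M$, and put $s=\rho(\gamma^q)$. Then $\rho(M(k))=C_{G'}(s)(k')$, and $M'=C_{G'}(s)^0$ is a reductive $k'$-group of maximal rank. The group $\rho(T(k))$ centralises $M'$. So it lies in every maximal torus of $M'$, and hence in the centre of $M'$.

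Let $T'$ be the maximal subtorus of this centre. It contains the image of a finite index subgroup of $T(k)$, which is dense in $T$. Hence $C_{G'}(T')(k')\subset\rho(M(k))$, and so $C_{G'}(T')=M'$. As $G'$ is adjoint, the centre of $M'$ is a torus, namely $T'$. Finally, $\rho^{-1}(T'(k'))$ centralises a finite index subgroup of $M(k)$, hence all of $M(k)$. This gives $\rho(M(k))\subset M'(k')$, and proves 1.

In the situation of 2, we have $\rho(\Sigma)\subset M'$, so the torus $T'$ centralises $\rho(\Sigma)$.
\end{proof}

For a short circle $\lambda$, the lemma shows that $\rho(\iota_\lambda)$ is a semisimple involution. Hence $k'$ is not of characteristic $2$.

\begin{lemma}\label{factor}
Let $B=R_{E/k}\SL_1(Q)$, for a finite separable extension $E/k$ and a quaternion algebra $Q$ over $E$. Let $B\to G$ be a $k$-homomorphism with finite central kernel. Let $J'$ be a connected reductive $k'$-subgroup of $G'$ containing the image of $B(k)$ under $\rho$. Let $J'_\Omega\to\PGL_2$ be given by the action on a simple factor of type $A_1$. Then the composite $\pi\colon B(k)\to\PGL_2(\Omega)$ is trivial, or of the form described in Proposition~\ref{A1}.
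\end{lemma}
\begin{proof}
Since $G$ is anisotropic, $Q$ is a division algebra. Each element of $B(k)$ lies in a $k$-torus, so by Lemma~\ref{levi} the image of $\pi$ consists of semisimple elements. If $\ker\pi$ is central, Proposition~\ref{A1} applies.

Otherwise $\ker\pi$ is Zariski dense in $B$. Its image under $\rho$ centralises the given factor and its Galois conjugates, which generate a $k'$-subgroup $J_1'$. Thus $\rho^{-1}(J_1'(k'))$ centralises the whole image of $B(k)$, and $\pi$ is trivial.
\end{proof}

\subsection{Control along elementary loops}
\begin{proposition}\label{control}
Let $X$ be the class of a circle given by Proposition~\ref{cases}. Then $\rho$ satisfies conditions (a) and (b) of Theorem~\ref{extension}.
\end{proposition}
\begin{proof}
Fix $\lambda\in X$ and $h=h_{\lambda,\lambda'}$. Write $\iota=\iota_\lambda$ and $N=N_\lambda$, and put $\iota'=\rho(\iota)$ and $N'=C_{G'}(\iota')^0$. By Lemma~\ref{levi}, $\Ad\circ\rho\circ\lambda$ is diagonalisable. In cases (I) and (III) we prove the following statement.

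\begin{quote}
$(\ast)$ The circles $\lambda,\lambda'$ lie in a simply connected $k$-subgroup $B$ of type $A_1$ or $A_1^2$. The group $\rho(B(k))$ lies in a connected semisimple $k'$-subgroup $J'$, and centralises the simple factors of $J'$ that are not of type $A_1$.
\end{quote}

This suffices. Apply Lemma~\ref{factor} to the $k$-simple factors of $B$. Since $h\colon S\to B$ is a $k$-morphism, the image of $\rho(h(u))$ in the adjoint group of $J'$ has coordinates in $\mathcal A$. The adjoint quotient map is finite, whence (a). Moreover, $\lambda$ is a coroot in each geometric factor of $B$ in these two cases, and some $\pi$ in Lemma~\ref{factor} is non-trivial. This gives a weight $\varphi(u)^{\pm2}$, whence (b).

\medskip\noindent\emph{Case (I).} Here $N=HC$, where $H=\SL_1(Q)$ is generated by $U^{(\pm2)}_\lambda$ and $C$ is the derived group of $C_G(\lambda)$. We have $C_G(C)^0=H$. Both $\lambda$ and $\lambda'$ lie in $H$, and $\rho(H(k))\subset N'$ by Lemma~\ref{levi}. We prove $(\ast)$ with $B=H$ and $J'=N'$.

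Let $H^\sharp$ and $C^\sharp$ be the identity components of the closures of $\rho(H(k))$ and $\rho(C(k))$. They are commuting, non-solvable, normal subgroups of $N'$. So $N'$ has at least two simple factors, and it appears in the first row of \eqref{list}. If $G'$ is of type $G_2$ or $D_4$, we are done. Otherwise $N'=H'C'$, with $H'$ a long root subgroup of type $A_1$ and $C'$ of type $C_3$, $A_5$, $D_6$ or $E_7$. We must show that $H^\sharp$ does not contain $C'$.

Suppose that it does. Then $C^\sharp=H'$. Hence $\rho^{-1}$ maps the centraliser of $H'$ in $G'(k')$ onto the centraliser of $C$ in $G(k)$, which contains $H(k)$ with finite index.

If $C'$ is of type $C_3$, it is isogenous to the unitary group of a hermitian form of rank $3$ over a quaternion algebra. So $C'(k')$ contains two commuting subgroups which are not virtually abelian. This is impossible in a finite extension of $H(k)$, since non-central elements of $H(k)$ have abelian centralisers.

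Now let $G'$ be of type $E_6$, $E_7$ or $E_8$, and grade its Lie algebra by a coroot of $H'$. The piece $\g'_1$ has dimension $20$, $32$ or $56$. The stabiliser in $C'$ of any pair of vectors of $\g'_1$ has positive dimension. For $D_6$ and $E_7$ this holds because $66>64$ and $133>112$. For $A_5$, a generic $3$-form has stabiliser $\SL_3\times\SL_3$, under which $\g_1'$ is the sum of two trivial modules and two dual copies of the $3\times3$ matrices. A generic pair of such matrices is fixed by a torus of dimension $2$.

Let $U'$ be the unipotent group with Lie algebra $\g_1'\oplus\g_2'$. A generic conjugate $gH'g^{-1}$ is generated by two long root subgroups, and each of them is a $U'$-conjugate of the root group of weight $-2$. As a $C'$-variety, $U'$ is $\g_1'\times\g_2'$, with trivial action on $\g_2'$. So $H'$ and $gH'g^{-1}$ have a common centraliser of positive dimension. For generic $g\in G'(k')$, the $k'$-group $(N'\cap gN'g^{-1})^0$ is reductive \cite{Ri82}, and the identity component of this common centraliser is normal in it. The common centraliser therefore contains a non-trivial $k'$-torus.

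Put $\gamma=\rho^{-1}(g)$. It follows that $H(k)\cap\gamma H(k)\gamma^{-1}$ is infinite, so $H\cap\gamma H\gamma^{-1}$ contains a torus of dimension one. The unique involution of this torus equals both $\iota$ and $\gamma\iota\gamma^{-1}$. Hence $g$ centralises $\iota'$, which is absurd for generic $g$.

\medskip\noindent\emph{Case (II).} Here $h=\lambda$ and $N=C_G(\lambda)$. By Lemma~\ref{levi}, $\rho(N(k))=N'(k')$ and the centre $S'$ of $N'$ is a torus containing $\rho(\lambda(S(k)))$. By \eqref{list}, $N'$ has type $D_5T_1$ or $E_6T_1$. In particular $\dim S'=1$.

Choose $g\in G(k)$ such that both $g$ and $\rho(g)$ are generic. The group $(N\cap gNg^{-1})^0$ is the connected centraliser in $N$ of a maximal $\iota$-split torus \cite{Ri82}. Its derived group $D$ is read off from the Satake diagram \cite{Sp87}: it is the derived group of a Levi subgroup of type $A_3$ in $E_6$, or of type $D_4$ in $E_7$. Accordingly, $J=C_G(D)^0$ is a reductive $k$-group of semisimple type $A_1^2$ or $A_1^3$. Define $D'$ and $J'$ in the same way from $N'$ and $\rho(g)$.

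Passing to a finite index subgroup of $(N\cap gNg^{-1})(k)$ and then to its commutator subgroup, we find a dense subgroup of $D$ whose image under $\rho$ is dense in $D'$. By Lemma~\ref{levi}, $\rho$ maps the $k$-points of every $k$-torus of $J$ into $J'$.

The circles $\lambda$ and $g\lambda g^{-1}$ lie in $J$ and do not commute. So $\lambda$ acts non-trivially on some $k$-simple factor of $J$, and we let $B$ be the simply connected cover of that factor. Lemma~\ref{factor} gives a simple factor of $J'_\Omega$ on which $B(k)$ acts by $b\mapsto\beta({}^{\varphi}b)$. Since this action has trivial centraliser in $\PGL_2$, the element $\rho(\lambda(u))$ acts on that factor as the image under $\varphi$ and $\beta$ of the automorphism of $B$ induced by $\lambda(u)$. As $\lambda$ is minuscule, there are therefore a root $\chi$ of $J'$ and an embedding $\varphi_1\colon l\to\Omega$ such that
\[
\chi(\rho(\lambda(u)))=\varphi_1(u)\quad\text{for all }u\in S(k).
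\]
This proves (b). It also proves (a), because $\chi$ restricts to a finite morphism $S'\to\mathbf G_m$.

\medskip\noindent\emph{Case (III).} Here $N$ has type $D_8$, and it is covered by the spin group of an algebra of degree $16$ with orthogonal involution. On the vector representation, $\lambda$ has the weights $2$ and $-2$ once each, and its other weights are $0$. So the algebra has index at most $2$. The cover of $N$ is thus $\Spin(V)$, for an anisotropic quadratic space, or an anisotropic skew-hermitian space over a quaternion algebra \cite{KMRT98}. We count reduced dimensions, so that $\dim V=16$.

Each of $\lambda$ and $\lambda'$ moves only a subspace of dimension $2$. Choose a subspace $W$ of dimension $4$ containing both of these subspaces. Then $\lambda$ and $\lambda'$ lie in $B=\Spin(W)$, which embeds in $N$. We have $C_G(B)^0=\Spin(W^\perp)$, a group of type $D_6$ whose centre contains $\iota$.

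Decompose $W^\perp$ into six orthogonal planes, and let $S_1,\dots,S_6$ be their spin groups. The centralisers $C_G(S_1\cdots S_j)$, for $j=1,\dots,6$, have semisimple types $D_7,D_6,\dots,D_2$. The last one, say $M$, has derived group $B$ and contains $\iota$ in its centre. By Lemma~\ref{levi}, these centralisers correspond to a strictly decreasing chain of six proper Levi subgroups of $G'$, of which the last one, $M'$, is not a torus. So the centre $T'$ of $M'$ has dimension at least $6$. Let $B'$ be the derived group of $M'$. Then either $G'$ is of type $E_7$ and $B'$ of type $A_1$, or $G'$ is of type $E_8$ and $B'$ of type $A_1$, $A_1^2$ or $A_2$.

The commutator subgroups of $M(k)$ and $M'(k')$ correspond under $\rho$, and they are dense in $B$ and $B'$. Hence $\rho$ maps $\Sigma=C_{G(k)}(B)$ onto $C_{G'(k')}(B')$. If $B'$ were of type $A_2$, then $C_{G'}(B')^0$ would be of type $E_6$, with maximal torus $T'$. The involution $\iota'\in T'$ centralises a finite index subgroup of $\rho(\Sigma)$, so it would be central in this $E_6$. This is impossible.

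In the three remaining cases, $C_{G'}(B')^0$ has type $D_6$, $E_7$ and $D_6$ respectively, and its connected centraliser is $B'$. So $\rho(B(k))\subset C_{G'}(\rho(\Sigma))^0=B'$ by Lemma~\ref{levi}. This proves $(\ast)$ with $J'=B'$.
\end{proof}

\subsection{Recovering the field}
\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{control} and Theorem~\ref{extension}, we have $\rho(g)=\beta({}^{\varphi}g)$ for an embedding $\varphi\colon l\to\Omega_1$ and a special isogeny $\beta$ over $\Omega_1$. Our assumptions on the characteristic imply that $\beta$ is an isomorphism. It remains to prove that $\varphi(k)=k'$ and that $\beta$ is defined over $k'$.

Let $\lambda\in X$ and $u\in S(k)$, and put $s=\varphi(u+u^{-1})$. The operator $\Ad\rho(\lambda(u))$ is defined over $k'$. It is diagonalisable with eigenvalues $\varphi(u)^j$, where $j$ runs through the weights of $\lambda$. For all but finitely many $u$, its minimal polynomial is therefore
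\[
(x-1)(x^2-sx+1)\quad\text{or}\quad(x-1)(x^4-ax^3+bx^2-ax+1),
\]
where $a=s^2+s-2$ and $b=s^3-2s+2$. In the second case $(a+1)s=a+b$. In both cases, for all but finitely many $u$, the element $s$ lies in $k'$ and is determined by $\rho$.

Write $l=k(\sqrt d)$ and $u=(t-\sqrt d)/(t+\sqrt d)$, so that $u+u^{-1}=2(t^2+d)/(t^2-d)$. We find that $\varphi(t^2/d)$ lies in $k'$ and is determined by $\rho$, for all but finitely many $t\in k$. Taking ratios, and using $2t=(t+1)^2-t^2-1$, we see that $\varphi(k)\subset k'$ and that $\varphi|_k$ is unique.

We now view $k$ as a subfield of $k'$. The isomorphism $\beta$ maps the dense set $G(k)$ into $G'(k')$. So it is defined over $k'$, and it is unique. Since $\rho$ is surjective, $G(k')=G(k)$. The circle $\lambda$ is a closed immersion, so $S(k')=S(k)$. But $S$ is a dense open subset of $\PP^1_k$, so $k'\setminus k$ is finite, and hence $k'=k$.
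\end{proof}

\end{document}
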